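\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}

\def\PP{{\mathbb{P}}}
\def\OO{{\mathcal{O}}}
\def\UU{{\mathcal{U}}}
\def\NN{{\mathcal{N}}}
\def\JJ{{\tilde{J}(E)}}

\begin{document}

\title{A short proof of the classification of Steiner bundles\\ with jumping locus of maximal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the Arrondo--Marchesi--Soares classification of Steiner bundles whose jumping locus has maximal dimension. One dimension count replaces the inductive procedure of the earlier proofs. The original statement needs two corrections, and we show by counterexamples that neither can be avoided.
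\end{abstract}

\section*{Introduction}

Vall\`es \cite{V} and Ancona and Ottaviani \cite{AO} showed that the bundles of Schwarzenberger \cite{Sc} can be recognized, among the Steiner bundles of Dolgachev and Kapranov \cite{DK}, by the number of their unstable hyperplanes. Arrondo \cite{A} treated bundles of any rank on $\PP^n$: he bounded the dimension of their locus of jumping pairs and classified the extremal cases. Arrondo and Marchesi \cite{AM} did the same on Grassmannians. For the Steiner bundles on a smooth projective variety defined in \cite{MS}, the classification is Theorem 5.1 of Arrondo, Marchesi and Soares \cite{AMS}. All our references to \cite{AMS} concern the 2013 arXiv text, which we have not compared with the revised journal version.

The proof in \cite{AMS} starts from a resolution $0\to F_0^s\to\OO_X^t\to E\to 0$, lowers $s$ one unit at a time, and follows the jumping loci through the resulting tower of inner projections. The structure of that tower and the description of the tangent spaces are imported from \cite{AM}. Our purpose is to give a direct proof, with no induction on $s$ and no result taken from \cite{A}, \cite{AM} or \cite{AMS}. It rests on one inequality, Lemma \ref{count}. Apart from basic facts such as Bertini's theorem, we quote only the classical list of varieties of minimal degree, and we use it only to name the jumping locus once $E$ is known to be a Schwarzenberger bundle.

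Read literally, \cite[Theorem 5.1]{AMS} is false, in two respects. First, the morphism in the Schwarzenberger triple is linearly normal but need not be non-degenerate. Second, the theorem fails for certain values $2\le s\le\rk F_0$, which we call deficient (see Definition \ref{deficient}). For these a Chern class vanishes, contrary to \cite[Remark 1.11]{AMS}. We prove the theorem for all other values of $s$, and we show that it fails for each deficient one.

Several ideas come from earlier work. Bounding the jumping locus by its tangent spaces, using it as the variety of the triple, and the role of minimal degree all go back to \cite{A}. For $F_0=\OO_{\PP^n}(-1)$, Lemma \ref{count} is a form of \cite[Lemma 2.7]{A}; our proof is the usual argument for Hopf's lemma on bilinear maps. Lemma \ref{indep} is close to the general position results of \cite[Section 3]{AO}, and it uses Castelnuovo's device of dividing a set of points in two. The link between independent finite linear sections and minimal degree is the theme of \cite{EGHP}.

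In Section 1 we prove the basic inequality.

In Section 2 we recall jumping pairs and Schwarzenberger bundles.

In Section 3 we bound the tangent spaces of the jumping locus and find when the bound can be attained (see Theorem \ref{tangent}).

In Section 4 we prove the classification (see Theorem \ref{main}).

In Section 5, which is not needed for the proof, we give the counterexamples.

\section{Steiner bundles and a dimension count}

In this section we describe a Steiner bundle by a linear space that avoids a cone, and we deduce the inequality used in the rest of the paper.

\begin{notation}
The ground field $k$ is algebraically closed of characteristic zero. For a vector space $S$, we write $\PP(S)$ for the space of lines in $S^*$ and $G(r,S)$ for the Grassmannian of $r$-dimensional subspaces of $S$, with universal subbundle $\UU$.

We fix a smooth projective variety $X$ of dimension $n$ and a vector bundle $F_0$ of rank $f\ge1$ such that $F_0^\vee$ is globally generated and $(F_0,\OO_X)$ is strongly exceptional. The latter means that both bundles are simple and have no higher self-extensions, that $H^i(F_0)=0$ for all $i$, and that $H^i(F_0^\vee)=0$ for $i>0$. We set
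$$V=H^0(F_0^\vee),\qquad Q=(V^*\otimes\OO_X)/F_0,\qquad q=\rk Q.$$
We always assume that the morphism $\sigma:X\to G(f,V^*)$, $x\mapsto (F_0)_x$, is generically finite, and we call its image $Y$. Since $F_0$ is not trivial, $1\le n=\dim Y\le fq$.
\end{notation}

\begin{defi}
A \emph{Steiner bundle} is a vector bundle $E$ with a resolution
$$0\to S\otimes F_0\to T\otimes\OO_X\to E\to0,\qquad s=\dim S\ge1,\quad t=\dim T.$$
The first map amounts to a linear map $T^*\to S^*\otimes V$, and $E$ is \emph{reduced} if this linear map is injective.
\end{defi}

From now on $E$ is a reduced Steiner bundle, and we put
$$A=S^*,\qquad W=T^*\subset A\otimes V,\qquad e=\rk E-n=t-sf-n.$$
In $S\otimes V^*=\Hom(A,V^*)$ consider the annihilator $K=W^\perp$ and the closed irreducible cone
$$C=\bigcup_{F\in Y}\Hom(A,F).$$
At a point $x$, the first map of the resolution is the restriction to $S\otimes(F_0)_x$ of the projection $S\otimes V^*\to T$, whose kernel is $K$. So a subspace $W\subset A\otimes V$ defines a Steiner bundle if and only if $K\cap C=0$, and then there is an exact sequence
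\begin{equation}\label{KQE}
0\to K\otimes\OO_X\to S\otimes Q\to E\to0.
\end{equation}

\begin{lemma}\label{count}
Let $A'\subset A$ be a subspace of dimension $i\ge0$.
\begin{itemize}
\item[(a)] If $i\le s-f$, then $\dim W\cap(A'\otimes V)\le e+fi$.
\item[(b)] Let $A'\subset A''\subset A$ with $\dim A''=i+j\le s-f+1$ and $j\ge1$. Let $V'\subset V$ be a subspace of dimension $v\ge f$ which fails to generate $F_0^\vee$ at some point. Then
$$\dim W\cap(A'\otimes V+A''\otimes V')\le e+fi+(f-1)(j-1)+v.$$
\end{itemize}
\end{lemma}

\begin{proof}
Let $R\subset A\otimes V$ be any subspace. Inside $R^\perp$, the linear space $K\cap R^\perp$ has codimension $t-\dim W\cap R$ and meets the cone $C\cap R^\perp$ only at the origin. Hence
\begin{equation}\label{hopf}
\dim W\cap R\le e+sf+n-\dim C\cap R^\perp.
\end{equation}
We estimate the last term by counting maps $\kappa\in R^\perp$ whose image is exactly some $F\in Y$. Such a map determines $F$.

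(a) Take $R=A'\otimes V$. For each $F\in Y$, the general element of $\Hom(A/A',F)\subset R^\perp$ is surjective. Thus $\dim C\cap R^\perp\ge n+f(s-i)$.

(b) Take $R=A'\otimes V+A''\otimes V'$. The set $D=\{F\in Y\mid F\cap V'^\perp\neq0\}$ is non-empty by hypothesis. It is cut on $Y$ by a Schubert variety of codimension $v-f+1$, so $\dim D\ge n-(v-f+1)$. Given $F\in D$, choose a line $\ell\subset F\cap V'^\perp$. The maps $\kappa:A\to F$ with $\kappa(A')=0$ and $\kappa(A'')\subset\ell$ form a subspace of $R^\perp$ of dimension $j+f(s-i-j)$. The general one is surjective, because $j\ge1$ and $s-i-j\ge f-1$. Thus
$$\dim C\cap R^\perp\ge n-(v-f+1)+j+f(s-i-j).$$
In both cases we conclude by (\ref{hopf}).
\end{proof}

\section{Jumping pairs and Schwarzenberger bundles}

In this section we recall the objects in the classification and describe one family of Schwarzenberger bundles.

\begin{defi}
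A \emph{jumping pair} of $E$ is a point $([a],B)\in\PP(S)\times G(f,V)$ with $a\otimes B\subset W$. The \emph{jumping locus} $\JJ$ is the scheme of these pairs, that is, the zero scheme of the natural map $\OO(-1)\boxtimes\UU\to((A\otimes V)/W)\otimes\OO$. Its two projections are $\pi_1$ and $\pi_2$, with images $\Sigma(E)$ and $J(E)$. As in \cite[Section 5.1]{AMS}, a non-empty jumping locus has \emph{maximal dimension} if
$$\dim\JJ=f(t-n-sf+1)=f(e+1).$$
\end{defi}

For $0\ne a\in A$, put
$$V(a)=\{b\in V\mid a\otimes b\in W\},\qquad m(a)=\dim V(a).$$
The fiber of $\pi_1$ over $[a]$ is $G(f,V(a))$, of dimension $f(m(a)-f)$ if it is non-empty. The image $W_a$ of $W$ in $(A/\langle a\rangle)\otimes V$ has dimension $t-m(a)$ and generates $(A/\langle a\rangle)\otimes F_0^\vee$. For $s\geq 2$ it therefore defines a reduced Steiner bundle $E_a$, with
\begin{equation}\label{rankEa}
\rk E_a=n+e+f-m(a).
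\end{equation}

\begin{defi}\label{schw}
Let $Z$ be a projective variety, $L$ a globally generated vector bundle on $Z$ and $\psi:Z\to G(f,V)$ a morphism. Put $M=\psi^*\UU^\vee$, and assume that $\psi$ is linearly normal, i.e.\ that $V^*\to H^0(M)$ is surjective. We call $E$ the \emph{Schwarzenberger bundle of the triple $(Z,\psi,L)$} if there are isomorphisms $S\simeq H^0(L)$ and $T\simeq H^0(L\otimes M)$ under which $S\otimes V^*\to T$ is the multiplication of sections.
\end{defi}

In \cite[Definition 2.1]{AMS}, $\psi$ is also required to be non-degenerate, i.e.\ $V^*\to H^0(M)$ must be injective. In Example \ref{degenerate} we determine when this holds.

On $\JJ$ we always take $L=\pi_1^*\OO(1)$ and $M=\pi_2^*\UU^\vee$. The inclusion $L^\vee\otimes M^\vee\subset W\otimes\OO$ gives a map $T\to H^0(L\otimes M)$ compatible with multiplication. Hence $E$ is the Schwarzenberger bundle of $(\JJ,\pi_2,L)$ as soon as $\JJ$ is a variety and the natural maps satisfy
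\begin{equation}\label{crit}
S\xrightarrow{\ \sim\ }H^0(L),\qquad V^*\twoheadrightarrow H^0(M),\qquad T\xrightarrow{\ \sim\ }H^0(L\otimes M).
\end{equation}

\begin{lemma}\label{grass}
Suppose that $\JJ\neq\emptyset$ and that there is a subspace $V_0\subset V$ with $W\subset A\otimes V_0$ and $W_a=(A/\langle a\rangle)\otimes V_0$ for all $a\ne0$. Then $\JJ$ is the Grassmann bundle of rank $f$ quotients of a vector bundle $\NN$ on $\PP(S)$, and (\ref{crit}) holds.
\end{lemma}

\begin{proof}
Let $K_0\subset\Hom(A,V_0^*)$ be the annihilator of $W$. By hypothesis, no non-zero element of $K_0$ vanishes at a non-zero $a$. We obtain an exact sequence of vector bundles on $\PP(S)$
$$0\to K_0\otimes\OO(-1)\to V_0^*\otimes\OO\to\NN\to0.$$
The equations of $\JJ$ say that $B\subset\NN^\vee_{[a]}$, so $\JJ$ is the stated Grassmann bundle. In particular $\pi_{1*}\OO=\OO$ and $\pi_{1*}M=\NN$. Since $H^1(\OO(-1))=H^1(\OO)=0$ on $\PP(S)$, we find that $H^0(L)=S$, that $V_0^*$ surjects onto $H^0(M)=H^0(\NN)$, and that $H^0(L\otimes M)=H^0(\NN(1))=(S\otimes V_0^*)/K_0=T$.
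\end{proof}

\section{The tangent spaces of the jumping locus}

In this section we prove the bound of \cite[Theorem 4.1]{AMS} for $s>f$. The same computation shows that, if $f\ge2$, only one such value of $s$ has to be studied.

\begin{thm}\label{tangent}
Suppose that $s\ge f+1$. Then $\dim T_z\JJ\le f(e+1)$ for every $z\in\JJ$. If equality holds at some point, then $f=1$ or $s=f+1$.
\end{thm}

\begin{proof}
Let $z=([a],B)$ and $\delta=e+f+1-m(a)$. Lemma \ref{count}(a) with $A'=\langle a\rangle$ gives $\delta\ge1$. The tangent vectors at $z$ are the pairs $(\alpha,\beta)\in(A/\langle a\rangle)\oplus\Hom(B,V/B)$ such that
\begin{equation}\label{tv}
\alpha\otimes b+a\otimes\beta(b)\in W\quad\text{for all }b\in B.
\end{equation}
Those with $\alpha=0$ form $\Hom(B,V(a)/B)$. So, if the vectors $\alpha$ that occur form a space of dimension $r$, then
$$\dim T_z\JJ=r+f(m(a)-f)=f(e+1)+r-f\delta.$$
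We must compare $r$ with $f\delta$, and we may assume that $r\ge1$.

Put $j=\min(r,s-f)$, and let $A''/\langle a\rangle$ be a $j$-dimensional space of vectors $\alpha$ that occur. By (\ref{tv}), the space $W\cap(a\otimes V+A''\otimes B)$ maps onto $(A''/\langle a\rangle)\otimes B$, with kernel $a\otimes V(a)$. As $F_0$ is not trivial, $B$ does not generate $F_0^\vee$. Lemma \ref{count}(b) now gives
$$m(a)+jf\le e+2f+(f-1)(j-1),$$
that is, $j\le\delta$. There are two possibilities. If $r\le\delta$, then $r\le f\delta$, with equality only when $f=1$. If $s-f\le\delta$, then
$$r\le s-1\le f+\delta-1=f\delta-(f-1)(\delta-1)\le f\delta,$$
and for $f\ge2$ equality forces $\delta=1$ and $s=f+1$.
\end{proof}

\section{The classification}

In this section we state and prove the classification. We first name the values of $s$ that must be excluded.

\begin{defi}\label{deficient}
The integer $s$ is \emph{deficient} for $(X,F_0)$ if
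$$2\le s\le f,\qquad n\le(s-1)q\qquad\text{and}\qquad c_n(Q^{\oplus(s-1)})=0.$$
\end{defi}

No value is deficient if $F_0$ is a line bundle, or if the Chern classes of the bundles $Q^{\oplus j}$ are non-zero, as is asserted in \cite[Remark 1.11]{AMS}. We number the cases below as in \cite[Theorem 5.1]{AMS}, where our $Q$ is written $Q^\vee$.

\begin{thm}\label{main}
Assume that $\sigma$ is generically finite, and let $E$ be a reduced Steiner bundle whose jumping locus has maximal dimension.

For $n\ge sq$ we have $E\simeq S\otimes Q$.

For $n<sq$ and $s$ not deficient, $\JJ$ is smooth and irreducible, $E$ is the Schwarzenberger bundle of the triple $(\JJ,\pi_2,\pi_1^*\OO(1))$, and one of the following holds:
\begin{itemize}
\item[i)] $f=1$, $\JJ$ is a rational normal curve, $\Sigma(E)\simeq\PP^1$, $L=\OO_{\PP^1}(s-1)$ and $M=\OO_{\PP^1}(n)$;
\item[ii)] $s=f+1$, $\Sigma(E)=\PP(S)$, and $\JJ$ is the Grassmann bundle of $(f-1)$-planes in the fibers of a scroll $\PP(\NN)\to\PP(S)$;
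\item[iii)] $f>1$ and $\JJ\simeq\Sigma(E)$, which happens only as the special case $\rk\NN=f$ of ii);
\item[iv)] $f=1$, $s\ge3$, $\JJ$ is a rational normal scroll, and $\pi_2$ is its ruling over the line $J(E)\simeq\PP^1$;
\item[v)] $f=1$, $s=3$, $\JJ$ is a Veronese surface, $\Sigma(E)\simeq J(E)\simeq\PP^2$ and $L=M=\OO_{\PP^2}(1)$.
\end{itemize}
\end{thm}

By Theorem \ref{tangent} there are three cases: $s\le f$; $s=f+1$; and $f=1$, $s\ge3$. Since $n\le fq$, the inequality $n\ge sq$ can only hold in the first case, and it implies that $s$ is not deficient.

\subsection{The case $s\le f$}

We show that if $s$ is not deficient, then $n=sq$ and $E\simeq S\otimes Q$. Choose $a$ with $m(a)$ as large as possible. Looking at the fibers of $\pi_1$, we get
$$f(m(a)-f)\le f(e+1)\le f(m(a)-f)+s-1.$$
Since $s-1<f$, it follows that $m(a)=f+e+1$.

Suppose that $s\ge2$. Then $\rk E_a=n-1$ by (\ref{rankEa}). If $W_a$ were all of $(A/\langle a\rangle)\otimes V$, then $m(a')=t-\dim W_{a'}\ge m(a)$ for every $a'$, and $\JJ$ would have dimension $f(e+1)+s-1$, which is too large. So, by (\ref{KQE}), $E_a$ is the quotient of $Q^{\oplus(s-1)}$ by a non-zero trivial subbundle. Thus $n\le(s-1)q$ and $c_n(Q^{\oplus(s-1)})=c_n(E_a)=0$, that is, $s$ is deficient.

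Hence $s=1$. Now $m(a)=t=f+n+e$, so $n=1$. As $H^1(\OO_X)=0$ and $F_0$ is simple with no cohomology, $X=\PP^1$ and $F_0=\OO_{\PP^1}(-1)$. Only $V$ itself generates $F_0^\vee$, so $E=Q$ and $n=sq$.

\subsection{The case $s=f+1$}\label{sec-grass}

By Lemma \ref{count}(a), the fibers of $\pi_1:\JJ\to\PP^f$ have dimension at most $fe$. Since $\dim\JJ=fe+f$, all of them are non-empty of dimension $fe$. So the spaces $V(a)$ have constant dimension $m=f+e$, and they form a subbundle of $V\otimes\OO_{\PP(S)}$.

Take any complete flag $0=A_0\subset A_1\subset\dots\subset A_s=A$. Let $I_j\subset V$ be the image of $W\cap(A_j\otimes V)$ in $(A_j/A_{j-1})\otimes V\simeq V$, so that $t=\sum_j\dim I_j$ and $\dim I_1=m$. Let $V_j\subset I_j$ be the span of the $V(a)$ with $a\in A_j\setminus A_{j-1}$. By continuity, $V_j$ contains $V(a)$ for every non-zero $a\in A_j$. Therefore $V_2\subset\dots\subset V_s$, and $V_s$ does not depend on the flag.

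We claim that $V_2$ generates $F_0^\vee$. Put $v=\dim V_2\geq f$. The space $W\cap(A_2\otimes V_2)$ contains $A_1\otimes V_1$ and maps onto $(A_2/A_1)\otimes V_2$, so its dimension is at least $m+v$. If the claim failed, Lemma \ref{count}(b) with $A'=0$ and $A''=A_2$ would bound this dimension by $e+f-1+v=m+v-1$.

By the claim, restriction to $V_2$ defines a morphism $Y\to G(f,V_2^*)$. It is finite, because it pulls the Pl\"ucker bundle back to that of $Y$. Hence $n\le f(v-f)$, and
$$t=m+\sum_{j=2}^{f+1}\dim I_j\ \ge\ m+fv\ \ge\ m+f^2+n=t.$$
Equality holds throughout, so $I_s=V_s=V_2$ and $n=f(v-f)$. Since $A_{s-1}$ is an arbitrary hyperplane of $A$, the equality $I_s=V_s$ gives $W\subset A\otimes V_s$. Moreover $\dim W_a=t-m=fv$, so $W_a=(A/\langle a\rangle)\otimes V_s$ for every $a\neq0$. Lemma \ref{grass} shows that $E$ is a Schwarzenberger bundle as in ii).

\subsection{The case $f=1$, $s\ge3$}\label{sec-rank1}

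Here $t=s+n+e$, and $\JJ\subset\PP(T)$ is the scheme of rank one tensors in $W$. Any $n$ sections of $F_0^\vee$ have a common zero, because $\dim Y=n$. So Lemma \ref{count} gives
\begin{equation}\label{two}
\begin{aligned}
\dim W\cap(A'\otimes V)&\le e+\dim A' &&\text{if }\dim A'\le s-1,\\
\dim W\cap(A\otimes V')&\le e+\dim V' &&\text{if }1\le\dim V'\le n.
\end{aligned}
\end{equation}
Neither (\ref{two}) nor the next lemma assumes anything about $\dim\JJ$.

\begin{lemma}\label{indep}
If $e=0$, then any $s+n$ distinct points of $\JJ$ are linearly independent.
\end{lemma}

\begin{proof}
Otherwise there is a minimal dependent set of points $z_i=a_i\otimes b_i$, $0\le i\le l$, with $2\le l\le(s-1)+n$. Divide $\{1,\dots,l\}$ into non-empty sets $I$ and $I'$ with $|I|\le s-1$ and $|I'|\le n$. Put $A'=\langle a_i\mid i\in I\rangle$ and $V'=\langle b_i\mid i\in I'\rangle$. Being a combination of the other points, $z_0$ vanishes in $(A/A')\otimes(V/V')$, so $a_0\in A'$ or $b_0\in V'$. In the first case $W\cap(A'\otimes V)$ contains $z_0$ and the $z_i$ with $i\in I$. These $|I|+1$ vectors are independent by minimality, which contradicts (\ref{two}). The second case is symmetric.
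\end{proof}

Let $Z$ be an irreducible component of $\JJ$ of dimension $e+1$. By Theorem \ref{tangent}, the scheme $\JJ$ is smooth at every point of $Z$.

\medskip\noindent\textbf{Step 1: $\JJ=Z$, and it has minimal degree.}
Fix any point $p\in\PP(T)\setminus Z$. Let $W_1\subset W$ be a general subspace of codimension $e$ containing $p$, and let $\Pi\simeq\PP^{s+n-1}$ be the corresponding subspace of $\PP(T)$.

The image of $C$ in $T$ is a closed irreducible cone of dimension at most $s+n$ which spans $T$. It meets the hyperplane $p^\perp$ in dimension at most $s+n-1=\dim p^\perp-e$, so it meets the general $e$-dimensional subspace $W_1^\perp\subset p^\perp$ only at the origin. Thus $W_1$ defines a Steiner bundle of rank $n$, and Lemma \ref{indep} applies to its jumping locus $\JJ\cap\Pi$.

Projection from $p$ is a finite morphism on $Z$. By Bertini's theorem, the successive hyperplane sections
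$$Z=Z_0\supset Z_1\supset\dots\supset Z_e=\Gamma,\qquad\Gamma=Z\cap\Pi,$$
are smooth and irreducible. By Lemma \ref{indep}, the curve $\Gamma$ spans $\Pi$, which contains $p$. As $p$ was arbitrary, $Z$ spans $\PP(T)$, and so
$$\deg Z\ge\codim Z+1=s+n-1.$$
A general hyperplane of $\Pi$ through $p$ meets $\Gamma$ in $\deg Z$ distinct points. By Lemma \ref{indep} again, it contains at most $s+n-1$ points of $\JJ$. Therefore $\deg Z=s+n-1$ and $p\notin\JJ$. This proves that $\JJ=Z$, and also that $\Gamma$ is a rational normal curve.

\medskip\noindent\textbf{Step 2: $E$ is a Schwarzenberger bundle.}
The points of $\Gamma$ span $W_1$, which generates $A\otimes F_0^\vee$. Hence their first factors span $A$, and their second factors span a base point free subspace of $V$, of dimension at least $n+1$. It follows that $\deg L|_\Gamma\ge s-1$ and $\deg M|_\Gamma\ge n$. These degrees add up to $s+n-1$, so both are equalities. Thus $S\to H^0(L|_\Gamma)$ is bijective and $V^*\to H^0(M|_\Gamma)$ is surjective.

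The kernels of the restrictions of sections of $L$, $M$ and $L\otimes M$ from $Z_i$ to $Z_{i+1}$ are, respectively,
$$H^0(Z_i,M^\vee)=0,\qquad H^0(Z_i,L^\vee)=0,\qquad H^0(Z_i,\OO)=k;$$
the first two vanish because $L$ and $M$ are globally generated and non-trivial on $Z_i$. So $H^0(L)$ and $H^0(M)$ inject into $H^0(L|_\Gamma)$ and $H^0(M|_\Gamma)$, which gives the first two conditions in (\ref{crit}). Also $h^0(L\otimes M)\le(s+n)+e=t$, while $T$ injects into $H^0(L\otimes M)$ because $Z$ spans $\PP(T)$. This gives the third.

\medskip\noindent\textbf{Step 3: the list.}
By the theorem of del Pezzo and Bertini \cite[Theorem 1]{EH}, a smooth non-degenerate projective variety with $\deg Z=\codim Z+1\ge3$ is a rational normal curve, the Veronese surface in $\PP^5$, or a rational normal scroll of dimension at least two.

If $Z$ is a curve, Step 2 gives i). If $Z$ is the Veronese surface, then $L$ and $M$ have positive degree and $L\otimes M=\OO_{\PP^2}(2)$. So $L=M=\OO_{\PP^2}(1)$, and (\ref{crit}) gives v).

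Finally, let $Z$ be a scroll with $e\ge1$. The degrees of $L$ and $M$ on its fibers are non-negative with sum $1$. So one of the two bundles comes from the base $\PP^1$, and the corresponding projection contracts all the fibers. Two fibers are disjoint, so they span a subspace of $W$ of dimension $2e+2>e+2$. Since $s\ge3$, the first inequality in (\ref{two}) shows that $\pi_1$ cannot contract them. Hence $\pi_2$ does, and the second inequality forces $n=1$. Then $h^0(M)=2$, so $M$ is the pullback of $\OO_{\PP^1}(1)$ and we are in case iv). Theorem \ref{main} is proved. \qed

\begin{remark}
For $s\le f$ the number $f(e+1)$ is not an upper bound: $E=T_{\PP^n}(-1)$ has $s=f=1$, $e=0$ and $\dim\JJ=n$. One might therefore read ``maximal dimension'' as $\dim\JJ\ge f(e+1)$. Nothing changes for $s>f$, by Theorem \ref{tangent}. For $s\le f$ the statement of \cite{AMS}, whose case ii) allows $s\le f+1$, holds under this reading too, provided that $c_i(Q^{\oplus j})\neq0$ for all $i\le\min(n,jq)$.

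Indeed, (\ref{KQE}) then shows that a reduced Steiner bundle of rank less than $n$ has $K=0$, and also that $K=0$ if $n\ge sq$. Some $a$ has $m(a)\ge f+e+1$. If $s\ge2$, this gives $\rk E_a<n$, hence $(s-1)q=\rk E_a<n$, and so every $E_{a'}$ has rank less than $n$. Thus Lemma \ref{grass} applies with $V_0=V$, as it trivially does for $s=1$.
\end{remark}

\section{The counterexamples}

In this section we show that both differences between Theorem \ref{main} and \cite[Theorem 5.1]{AMS} are necessary.

\begin{example}\label{degenerate}
In Sections \ref{sec-grass} and \ref{sec-rank1} the jumping subspaces were found to span a subspace $V_0\subset V$ with $f(\dim V_0-f)=n$. So in cases i)--v) the morphism $\pi_2$ is non-degenerate if and only if $n=fq$, that is, if and only if $\sigma$ is surjective. No other triple can do better, since every $\psi(z)$ is a jumping subspace.

For a degenerate instance, take $X=\PP^2$ and $F_0=\OO_{\PP^2}(-2)$, and let $V_0$ be a base point free net of conics. Identify $V_0^*$ with $H^0(\OO_{\PP^1}(2))$, and let $W\subset A\otimes V_0$ be dual to the multiplication $H^0(\OO_{\PP^1}(1))\otimes H^0(\OO_{\PP^1}(2))\to H^0(\OO_{\PP^1}(3))$. This defines a Steiner bundle with $e=0$ whose jumping locus is a twisted cubic, while $\dim V_0=3<6=\dim V$.
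\end{example}

\begin{prop}
Let $s$ be deficient for $(X,F_0)$, so that in particular $n<sq$. Then there are reduced Steiner bundles with this $s$ whose jumping locus has maximal dimension, and none of them belongs to the list in \cite[Theorem 5.1]{AMS}.
\end{prop}

\begin{proof}
Fix $0\neq a_0\in A$, and let $K\subset\Hom(A/\langle a_0\rangle,V^*)$ be a general subspace of dimension $(s-1)q-n+1\ge1$. Its elements are sections of $Q^{\oplus(s-1)}$, chosen generally in a generating space. Their dependency locus is finite and represents $c_n(Q^{\oplus(s-1)})=0$, so it is empty. Thus $K\cap C=0$, and $W=K^\perp$ defines a Steiner bundle with $e+1=q$. We have $V(a_0)=V$. Since $s-1<\dim V$, the space $K$ contains a map with kernel $\langle a_0\rangle$, so $V(a)\neq V$ for $[a]\ne[a_0]$. The fiber over $[a_0]$ has dimension $fq$, and the rest of $\JJ$ has dimension at most $s-1+f(q-1)<fq$. So $\JJ$ has maximal dimension.

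Now let $E$ be any bundle as in the statement. As $f\ge2$, only cases ii) and iii) of \cite{AMS} could apply. In ii), $\JJ$ is a Grassmann bundle over $\PP(S)$, so its dimension is $s-1\not\equiv0$ modulo $f$, which is impossible. In iii), $f(e+1)=\dim\Sigma(E)<f$, so $\JJ$ is finite. Then $t=h^0(L\otimes M)=fh^0(L)=sf$, so $E=0$ and $F_0$ is trivial, a contradiction.
\end{proof}

Deficient values exist, and for them $E$ need not be a Schwarzenberger bundle of any triple.

\begin{example}
Let $X=\PP^4$ and $F_0=T_{\PP^4}(-2)=\Omega^3_{\PP^4}(3)$. The pair $(F_0,\OO_X)$ is part of Beilinson's strongly exceptional collection. Here $V^*=\bigwedge^2k^5$ and $(F_0)_x=x\wedge k^5$, so $f=4$, $q=6$ and $\sigma$ is injective. The Euler sequence gives $c(Q)=(1-2h)(1-h)^{-5}$, where $h$ is the hyperplane class. Hence $c_4(Q)=(70-2\cdot35)h^4=0$, and $s=2$ is deficient.

Let $A=\langle a_0,a_1\rangle$, so that $\Hom(A,V^*)=V^*\oplus V^*$. The decomposable bivectors form a cone of dimension $7$ in $V^*$, so a general $3$-dimensional subspace $K'\subset V^*$ meets it only at the origin. Let $K$ be spanned by $0\oplus K'$ and five general vectors $(u_i,u_i')$. The cone $C$ meets $0\oplus K'$ only at the origin, and its image in the $17$-dimensional quotient is a closed cone of dimension at most $12$. Hence $K\cap C=0$, and we obtain a reduced Steiner bundle
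$$0\to T_{\PP^4}(-2)^{2}\to\OO_{\PP^4}^{12}\to E\to0,\qquad e=0.$$

The space $V(a)$ is the annihilator of $\{\kappa(a)\mid\kappa\in K\}$, so $m(a_0)=5$. The $5\times7$ matrices of rank less than $5$ have codimension $3$, and a general pencil avoids them. So the five vectors $\lambda u_i+u_i'$ are independent modulo $K'$ for every $\lambda$, and $m(\lambda a_0+a_1)=2<f$. Therefore $\JJ=G(4,V(a_0))\simeq\PP^4$ has maximal dimension, and $\Sigma(E)$ is a single point of the line $\PP(S)$.

On the other hand, for the Schwarzenberger bundle of a triple $(Z,\psi,L)$, the subspaces $L_z^*$ span $A=H^0(L)^*$ and satisfy $L_z^*\otimes\psi(z)\subset W$, so $\Sigma(E)$ spans $\PP(S)$. Thus $E$ is not a Schwarzenberger bundle with respect to $F_0$.
\end{example}

\end{document}
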